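\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,lmodern,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Os}{O^{*}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\slack}{slack}

\title{Euclidean Matching in the Plane Below the $n^{3/2}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $P$ be a set of $n$ points in the plane, where $n$ is even and any
  two points may be matched. We show how to compute a perfect matching
  of~$P$ whose length is within a factor $1+\eps$ of the minimum in
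  $n^{10/7+o(1)}\polylog(1/\eps)$ expected time. For high accuracy, say
  $\eps\le 1/n$, this is the first improvement on the exponent of
  Varadarajan's $O(n^{3/2}\log^5 n)$ algorithm from 1998. For random or
  randomly perturbed points, the same algorithm finds the exact optimum
  in $n^{10/7+o(1)}$ time with high probability.

  The algorithm combines compact representations by complete bipartite
  graphs with fast flow algorithms. The representation approximates the
  slack of a dual solution, and the flows keep the alternating trees of
  Edmonds' algorithm small.
\end{abstract}

\section{Introduction}

The \emph{Euclidean matching} problem asks to pair up $n$ points so that
the total distance between partners is as small as possible. It is the
expensive step in Christofides' algorithm for the traveling salesman
problem, and its complexity in the plane is Problem~6 of the Open Problems
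Project~\cite{topp}.

Cabello, Cheng, Cheong and Knauer~\cite{ccck} showed that several
geometric matching problems whose complexity had long stood at about
$n^{3/2}$ can be solved faster. They write the graph compactly as a union
of complete bipartite graphs and hand it to the flow algorithm of Chen et
al.~\cite{chen}. Their problems are bipartite, and their edges have no
costs. Euclidean matching has neither property: it is not a flow problem,
and all $\binom n2$ distances matter. We show that compact representations
and flows nevertheless break the $n^{3/2}$ barrier for it.

\paragraph*{Earlier work.}
Edmonds' blossom algorithm~\cite{edmonds} solves the problem in polynomial
time. Vaidya~\cite{vaidya} used the geometry to obtain
$O(n^{5/2}\log^4 n)$ time, and Varadarajan~\cite{varadarajan} obtained
$O(n^{3/2}\log^5 n)$. These algorithms are exact on a real RAM with square
roots. There are near-linear approximation schemes~\cite{arora,va}, such
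as the one with running time $O((n/\eps^3)\log^6 n)$, but their dependence
on $1/\eps$ is polynomial or worse, so they do not help at high accuracy.

The exponent $3/2$ also appears for weighted matching in planar
graphs~\cite{lt} and in sparse general graphs~\cite{gt,dps}. It has been
improved for \emph{bipartite} graphs with small
separators~\cite{aklr,lr}, for all bipartite graphs~\cite{chen}, and very
recently for \emph{unweighted} general graphs~\cite{openai}.

\paragraph*{Results.}
We work on the real RAM with square roots and rounding.

\begin{theorem}\label{thm:main}
  Let $P$ be a set of $n$ points in the plane, with $n$ even, and let
  $0<\eps<1/2$. We can compute a perfect matching of~$P$ whose length is
  at most $1+\eps$ times the minimum in $n^{10/7+o(1)}\polylog(1/\eps)$
  expected time.
\end{theorem}

Nothing is assumed about the spread of~$P$. In particular:
\begin{itemize}
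\item For every constant $C$, relative error $n^{-C}$ is reached in
  $O(n^{1.429})$ expected time.
\item If the points are drawn independently from arbitrary distributions
  on the unit square with polynomially bounded densities, the exact
  optimum is found within the same time bound with high probability
  (Corollary~\ref{cor:exact}).
\end{itemize}
We do not obtain an exact algorithm for worst-case inputs, where two
matchings might differ in length by an exponentially small amount.

\paragraph*{Approach.}
The algorithm is primal-dual and has two main new parts. The first is a
compact representation of almost-linear size that approximates, within a
constant factor, the slack of \emph{every} pair of points with respect to
a given dual solution.

The second is a fast way to raise the dual in a graph that falls into
pieces when a few \emph{gates} are removed. An augmentation in Edmonds'
algorithm is cheap if the alternating trees involved meet few pieces. We
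use minimum-cost flows to delay the trees that would spread over many
pieces. This is possible despite the blossoms, because in the absence of
short augmenting paths, packing short alternating paths is an ordinary
flow problem (Lemma~\ref{lem:delay}).

We use several ideas from earlier work. Delays on the boundary of a
division come from the bipartite algorithms in~\cite{aklr,lr}. Keeping a
fractional Hall surplus, so that an augmentation disturbs only a small
part of the search, is the basis of~\cite{openai}, whose main theorem we
also use as a black box. Old blossoms are dismantled along heavy paths, as
by Gabow and Tarjan~\cite{gt}, and blossoms are recovered from distances,
as by Cygan, Gabow and Sankowski~\cite{cgs}.

\paragraph*{Roadmap.}
Section~\ref{sec:duals} collects tools for dual solutions, and
Section~\ref{sec:compact} constructs the compact representation.
Section~\ref{sec:plane} proves Theorem~\ref{thm:main}, using an algorithm
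for graphs with gates that is presented in Section~\ref{sec:gates}.
Section~\ref{sec:conclusions} lists open problems. Throughout, $\Os$ hides
factors $n^{o(1)}\polylog(1/\eps)$, running times are expected, and $n$ is
sufficiently large.

\section{Duals and blossoms}\label{sec:duals}

We consider graphs with real costs $c$ in which a vertex may have an
\emph{exit}, that is, an edge with a single endpoint. A matching $M$ is a
set of edges and exits that covers each vertex at most once. Uncovered
vertices are \emph{free}, and $\OPT$ is the minimum cost of a matching
without free vertices. The \emph{elements} of $M$ are its edges, its exits
and its free vertices. An element \emph{leaves} a set if it has exactly
one endpoint in it.

A \emph{dual} assigns numbers $y_S$ to the sets of a laminar family that
contains all singletons, with $y_S\ge0$ when $|S|>1$. Its \emph{value} is
$\sum_S y_S$. We call $Y(v)=\sum_{S\ni v}y_S$ the \emph{potential} of $v$
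and write $z(uv)=\sum_{S\ni u,v}y_S$. The \emph{load} of an element is the
sum of $y_S$ over the sets it leaves. For an edge this is
$Y(u)+Y(v)-2z(uv)$. The \emph{slack} is the cost minus the load.

A \emph{state} is a matching $M$ with a dual such that no slack is
negative and every set is left by exactly one element of~$M$. The sets are
then odd, so the value is at most $\OPT$. The \emph{deficit} of the state
is the total slack of the edges and exits of~$M$. If no vertex is free,
the cost of $M$ is the value plus the deficit. A state is
\emph{$\eta$-tight} if, after adding sets with $y_S=0$, the children of
every non-singleton set are joined in an odd alternating cycle whose edges
are in $M$ or have slack at most~$\eta$. \emph{Tight} means $0$-tight.

Let $N$ be a matching whose free vertices are free in~$M$, and let
$\deg_N(S)$ count its elements that leave~$S$. Regarding both matchings as
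sets of elements, the \emph{excess} of $N$ is
\begin{equation}\label{eq:excess}
  \sum_{e\in N\setminus M}c(e)-\sum_{e\in M\setminus N}\load(e)
  ~=~\sum_{e\in N\setminus M}\slack(e)+\sum_S y_S(\deg_N(S)-1).
\end{equation}
If $M\oplus N$ is a single path that contains a free vertex of $M$, and
possibly ends in an exit, it is an \emph{augmenting path} and its
\emph{length} is the excess of~$N$. We use two operations on states.
\begin{itemize}
\item To \emph{discount} an element $e$ of $M$ by $x$, decrease
  $y_{\{v\}}$ by $x$ for one endpoint $v$ of~$e$. This adds $x$ to the
  length of the augmenting paths through~$e$.
\item To \emph{switch} to a matching $N$ of excess $x$, delete the sets
  with $\deg_N(S)\ge3$. By~\eqref{eq:excess}, the value falls and the
  deficit rises by $O(x)$.
\end{itemize}

\paragraph*{Edmonds' search.}
When we run a search or speak of optimality, the cost of each edge and
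exit of $M$ is first lowered to its load. The search starts from a tight
state. It grows alternating trees from the free vertices along edges of
slack zero, and labels the maximal sets, which we call \emph{nodes}, as
even or odd. The forest is \emph{complete} when no step is possible
without changing the dual. Time then advances: potentials rise at unit
rate in even nodes and fall at unit rate in odd nodes.

With the priority queues of Galil, Micali and Gabow~\cite{gmg}, a search
without augmentations in a graph of size $m$ takes $O(m\log m)$ time.
After an augmentation we dissolve only the trees involved and remove their
edges from the queues. This adds $O(\log m)$ time for each edge incident
to these trees.

A \emph{tight matching} uses only slack zero and leaves every set with
$y_S>0$ exactly once. All augmentations available for the current dual can
be made at once in $\Os(m)$ time, as follows. Contract the sets with
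$y_S>0$, keep the edges of slack zero, and join two copies of this graph
along the exits of slack zero. Compute a maximum matching
by~\cite{openai}, apply the augmenting paths in its symmetric difference
with the doubled $M$, and keep one copy. We repeat if the search reveals
that the randomized algorithm has failed. We call this \emph{exhausting}
the dual.

Given \emph{prices} $\pi(v)$, we say that $M$ is \emph{optimal for $\pi$}
if it minimizes, over all matchings, the cost plus the total price of the
free vertices.

\begin{lemma}\label{lem:tighten}
  Consider a state in a graph of size $m$ whose matching is optimal
  for~$\pi$. In $O(m\log^2m)$ time we can compute a tight state with the
  same matching and the same loads on its edges and exits, such that
  $Y\le\pi$ with equality at the free vertices.
\end{lemma}
\begin{proof}
  Replace $\pi(v)$ by the cost of the exit at $v$ if that is smaller, and
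  delete all exits. Let $U$ be the set of vertices that are still covered.

  Suppose first that we have a tight state for the subgraph induced
  by~$U$. Attach to each $v\in U$ a new free vertex of price $0$ by an
  edge of cost $\pi(v)$. Start all free vertices at their price minus a
  large number $W$, and search for time~$W$. An augmenting path found
  earlier would contradict optimality. The new vertices have degree one
  and lie in no blossom, so deleting them gives the required state.

  We obtain the tight state for $U$ recursively. View the given laminar
  family as a tree whose edges have lengths $y_S$, so that loads are tree
  distances. The edges of $M$ use each tree edge at most once. Choose an
  inner tree node $o$ that splits $U$ into branches $U_i$ of size at most
  $|U|/2$, and price each vertex by its distance to~$o$. The restriction
  of $M$ to $U_i$ is optimal for these prices. Indeed, every matching uses
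  each leaf edge once, and by parity it uses every inner tree edge that
  $M$ uses. Apply the recursion and then the previous paragraph to each
  $U_i$. The union of the resulting duals is feasible, and the edges of
  $M$ between branches have slack zero.
\end{proof}

A \emph{compact graph} is given as a union of complete bipartite graphs,
or \emph{bicliques}, $(A_i,B_i)$. Each has vertex weights $w_i$, and its
edge $uv$ costs $w_i(u)+w_i(v)$. The \emph{size} is the number of vertices
plus $\sum_i(|A_i|+|B_i|)$. For any partition of the vertices, we can
remove the pairs inside the parts by splitting the bicliques on the bits
of the index of the part. This costs a logarithmic factor.

The \emph{expansion} of a compact graph replaces each biclique by a
Bene\v{s} network~\cite{benes} from $A_i$ to $B_i$. Every network vertex
becomes a matched pair, the edges at $A_i\cup B_i$ cost $w_i$, and all
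other edges cost~$0$. Matchings of the compact graph correspond, with
equal costs, to matchings of the expansion that cover the new vertices. A
dual extends to the expansion as well. Split the bicliques along a
centroid decomposition of its tree, so that the two sides of each are
separated by a tree node~$o$. Shift weight between the sides until each
weight is at least the distance to $o$, and place the network at~$o$.

\begin{lemma}\label{lem:rooted}
  Lemma~\ref{lem:tighten} holds for compact graphs of size $m$, with
  running time $\Os(m)$.
\end{lemma}
\begin{proof}
  Remove the exits as before. Match each free vertex $x$ to a new vertex
  $x'$ at cost $\pi(x)$. Add a free vertex $\rho$, adjacent to each $x'$
  at cost $0$ and to each original vertex $v$ at cost $\pi(v)$. For a
  state of this \emph{rooted graph} put $f(v)=Y(\rho)-Y(v)$ and
  $h(uv)=Y(\rho)-z(uv)$. The load of $uv$ is $2h(uv)-f(u)-f(v)$, and
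  $h(uw)\le\max\{h(uv),h(vw)\}$.

  A search from $\rho$ ends when all vertices are in one node. We call the
  resulting state \emph{canonical}. In it, $f(v)$ is the least change in
  cost along an alternating path from $\rho$ that frees~$v$. Every edge
  satisfies $h(uv)\le (f(u)+f(v)+c(uv))/2$, with equality on the blossom
  cycles, so $h$ is the bottleneck distance for these edge values. We
  compute $f$ by a search in the expansion, and $h$ from a minimum
  spanning tree, for which only two stars of each biclique are needed.

  Now delete $\rho$, the vertices $x'$, and the sets containing~$\rho$.
  The first blossom containing $\rho$ yields an alternating cycle of cost
  $2y_{\{\rho\}}$, so $y_{\{\rho\}}\ge0$ by optimality. Hence the remaining
  sets give $Y(v)\le\pi(v)$ and $Y(x')\le0$, and so $Y(x)\ge c(xx')$.
\end{proof}

\section{Compact representation of slack}\label{sec:compact}

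In this section $\eta$ is a precision parameter, all input numbers are
bounded by $\eta\cdot(n/\eps)^{O(1)}$, and $K$ is an absolute constant.

\begin{lemma}\label{lem:disks}
  Let $A$ and $B$ be planar point sets with weights such that
  $s(u,v)=|uv|-a_u-a_v\ge0$ on $A\times B$. In $\Os(|A|+|B|)$ time we can
  cover $A\times B$ by bicliques of total size $\Os(|A|+|B|)$, each with a
  number $\hat s\ge0$ such that $\hat s\le s(u,v)\le K(\hat s+\eta)$ for
  all its pairs.
\end{lemma}
\begin{proof}
  Put $\varphi_u(v)=|uv|-a_u$. Sample $x=\lceil2^{\sqrt{\log n}}\rceil$
  points of $A$ and compute their additively weighted Voronoi diagram. Cut
  each cell along rays from its site into sectors that are unbounded or
  bounded by a single bisector. A point $u$ \emph{conflicts} with a sector
  of the site $w$ if $\varphi_u<\varphi_w$ somewhere in the sector. There
  are $O(x)$ sectors, and with constant probability each has
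  $O(|A|\log x/x)$ conflicts~\cite{clarkson}. For each sector we recurse
  on its conflicts and the points of $B$ in it. There are
  $O(\sqrt{\log n})$ levels, and the total size grows by a factor
  $O(\log x)$ per level.

  It remains to cover the pairs $(u,v)$ where $v$ lies in a sector of $w$
  with which $u$ does not conflict. Call a nonnegative function of $(u,v)$
  \emph{simple} if it has a cover as in the lemma, for any polynomially
  small additive error, with each point in polylogarithmically many
  bicliques. Functions of $u$ alone or of $v$ alone are simple. So is
  $|uv|$, using a grid for each scale. Intersecting covers shows that a
  constant number of sums, products and quotients preserves simplicity. So
  does a case distinction that compares a function of $u$ with a function
  of~$v$.

  We have $s=d+(\varphi_w(v)-a_v)$ with $d=\varphi_u(v)-\varphi_w(v)$.
  Both terms are nonnegative, so it suffices to show that $d$ is simple.
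  Take $w$ as the origin, write $v=te$ with $|e|=1$, and let
  $\alpha=a_u-a_w\le|u|$. Then $d=|uv|-(t+\alpha)$. If $\alpha<-|u|$, we
  raise $\alpha$ to $-|u|$, which splits off a nonnegative function of $u$
  and keeps $d\ge0$. Now $|t+\alpha|\le|uv|$ in the sector, so pairs with
  negligible $|uv|$ have negligible~$d$. If $t+\alpha<0$, then $d$ is
  within a factor $2$ of $|uv|$. Otherwise it is within a factor $2$ of
  $q/|uv|$, where
  \[
    q=|uv|^2-(t+\alpha)^2=(|u|^2-\alpha^2)-2t(u\cdot e+\alpha).
  \]
  The sector is given by $t\kappa(e)\le1$ for $e$ in an arc. Here $\kappa$
  is affine, since a bisector is a conic with focus $w$, or $\kappa=0$.
  Therefore
  \[
    q=(1-t\kappa(e))(|u|^2-\alpha^2)+t\,\gamma_u(e)
  \]
  with $\gamma_u$ affine. Since $q\ge0$ up to the far end of each ray,
  $\gamma_u\ge0$ on the arc. Points with negligible $t$ can be moved to
  $w$, and for the others $\kappa\le1/t$ is polynomially bounded. Their
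  directions split into logarithmically many intervals on which $\gamma_u$
  is negligible or varies by a factor at most~$2$. Each interval is a
  union of $O(\log n)$ canonical ranges of a balanced search tree. So
  $\gamma_u(e)$ is simple, and so are $q$ and~$d$.
\end{proof}

Call an instance \emph{geometric} if its edges are given as bicliques of
almost-linear total size, on each of which the cost is a constant, or
$|uv|$ plus a constant. Given a state, we split each biclique along a
centroid decomposition, so that the load has the form $a_u+a_v$, and apply
Lemma~\ref{lem:disks}. (With constant cost, the slack is a sum of
nonnegative functions of $u$ and of $v$, which is simple.) We give each
pair the cost $\load+\hat s$, and add the edges of $M$ and all exits. This
compact graph is the \emph{sketch} of the state. Its costs are at most the
true ones, and a matching of excess $x$ in the sketch has true excess at
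most $K(x+n\eta)$.

\begin{lemma}\label{lem:normalize}
  Consider a state of a geometric instance in which every augmenting path
  has length at least $4K\delta$, where $\delta=0$ or $\delta\ge n\eta$.
  In almost-linear time we can compute an $\eta$-tight state with the same
  matching, in which no element has a smaller load and the potential of
  each free vertex is larger by at least~$\delta$.
\end{lemma}
\begin{proof}
  Form the rooted graph of Lemma~\ref{lem:rooted}, but let $\rho v$ cost
  as much as the exit at $v$. (Our instances have an exit at every
  vertex.) Let $xx'$ cost $Y(x)+\delta$ if $x$ is free, and $Y(x)$ if $x$
  is covered by its exit. In the sketch every alternating cycle through
  $\rho$ has nonnegative cost. Compute the canonical state of the sketch,
  which is also a state for the true costs. Then repeatedly sketch the
  current rooted state, with precision $\eta'=\eta/n^2$, and replace it by
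  the canonical state of that sketch. Costs in a sketch are at least the
  loads, so $y_{\{\rho\}}$ stays nonnegative.

  Let $f^*,h^*$ be canonical for the true costs. Every state has
  $f\le f^*$, and hence $h\le h^*$. Let $F=\max(f^*-f)$ and
  $E=\max(h^*-h)$. An iteration raises $f(v)$ by at least
  $(f^*(v)-f(v))/K-n\eta'$. An edge $e$ has slack at least
  $2(h^*(e)-h(e)-F)$, so its value in the next bottleneck computation is
  at least
  \[
    h(e)+\hat s/2~\ge~h^*(e)-(1-1/K)E-F-\eta'.
  \]
  By the ultrametric inequality for $h^*$, the new $E$ is at most
  $(1-1/K)E+F+\eta'$. After $O(\log(n/\eps))$ iterations, $E=O(n\eta')$.
  An edge on a blossom cycle of the next state has
  $h(e)+\hat s/2\le h^*(e)$. Thus $\hat s\le2E$, and its true slack is at
  most~$\eta$. We finish by deleting $\rho$ as in Lemma~\ref{lem:rooted}.
\end{proof}

\section{Matching points in the plane}\label{sec:plane}

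Let $\ell$ be the length of the longest edge of a minimum spanning tree of
$P$ that splits $P$ into two odd parts. Then $\ell\le\OPT\le n\ell$.
Removing the tree edges longer than $n\ell$ leaves independent instances
of diameter at most $n^2\ell$. After rounding and scaling, we may
therefore assume that $P$ consists of distinct integer points in
$[0,\Phi]^2$, with $n\le\Phi=(n/\eps)^{O(1)}$, and that additive error $1$
suffices. We give every point an exit of cost $2\Phi$, which does not
change $\OPT$.

\subsection{Cells and penalties}

Build a randomly shifted quadtree. For each $r_j=10^{4j}<n$, the
\emph{$j$-cells} are the maximal quadtree squares with at most $r_j$
points. There are $O((n/r_j)\log\Phi)$ of them. Let $\partial_j(v)$ be the
distance from $v$ to the boundary of its $j$-cell, and call $v$
\emph{$j$-marginal} if this is at most $2/\sqrt{r_j}$ times the side of
the cell. This happens with probability $O(\log\Phi/\sqrt{r_j})$. By
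Markov's inequality and repetition we may assume that, for all $j$, at
most
\[
  b_j=C\,n\log^2\Phi/\sqrt{r_j}
\]
points are $j$-marginal, where $C$ is a large constant.

We will use the following \emph{packing bound}. Suppose that any two
points $u,u'$ of a set that lie in the same $j$-cell satisfy
$|uu'|\ge\min\{\partial_j(u),\partial_j(u')\}/2$. Then the set has
$O(b_j)$ points. Indeed, a cell of side $s$ contains $O(s/x)$ of its
points with $\partial_j\in[x,2x]$.

For a \emph{scale} $g$ put $\tau_j=g/b_j$, so that
$\tau_{j-1}=\tau_j/100$. The \emph{level} of a pair $uv$ is the largest
$j$ for which $u$ and $v$ lie in different $j$-cells. A pair of level $j$
is \emph{near} if it lies in a quadtree square of side at most $\tau_j$,
and \emph{far} otherwise. Define
\[
  c_g(uv)=2\tau_j\ \text{ for near pairs},\qquad
  c_g(uv)=|uv|+10\tau_j\ \text{ for far pairs}.
\]
The case depends only on the smallest quadtree square containing the pair,
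so the instance is geometric. One checks that
$|uv|\le c_g(uv)\le c_{20g}(uv)\le|uv|+200\tau_j$.

A \emph{subinstance} consists of disjoint subsets of $P$, called classes.
It has edges of cost $c_g$ inside each class, and exits of cost
$a(v)\le2\Phi$ such that $a(u)+a(v)\le c_g(uv)$ for $u,v$ in different
classes. Put $L=C\log^2n$ and $\eta=g/\Phi^{10}$. The next lemma is proved
in Sections~\ref{sec:division}--\ref{sec:together}.

\begin{lemma}\label{lem:finish}
  Consider a state of a subinstance with deficit at most $Lg$ and value at
  least $\OPT-Lg$. In $\Os(n^{10/7})$ time we can compute an $\eta$-tight
  state without free vertices whose deficit is larger by at most $g/L$.
\end{lemma}

\subsection{Scaling}

A \emph{solution at scale $g$} is an $\eta$-tight state for $P$ and $c_g$
with no free vertex and deficit at most~$g$.

\begin{lemma}\label{lem:scale}
  From a solution at scale $20g$ we can compute a solution at scale $g$ in
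  $\Os(n^{10/7})$ time.
\end{lemma}
\begin{proof}
  For a set $B$ of the given dual and $v\in B$, let
  \[
    \val(B)=\sum_{S\subseteq B}y_S,\qquad
    \bar a(v)=\sum_{v\in S\subseteq B}y_S,\qquad
    a(v)=\min_j\max\big\{\bar a(v)-200\tau_j,\
      \min\{\bar a(v),\partial_j(v)\}\big\}.
  \]
  The numbers $a(v)$ do not decrease when $B$ grows. Any disjoint sets $B$
  with these exits form a subinstance. To see this, take a pair of level
  $j$ in different sets. We have $\bar a(u)+\bar a(v)\le c_{20g}(uv)$.
  Either one of the two exits was lowered by at least $200\tau_j$, or
  $a(u)+a(v)\le\partial_j(u)+\partial_j(v)\le|uv|$.

  We claim that the optimum of this subinstance is at least
  $\sum_B\val(B)-O(g\log n)$. Let $N$ be optimal for the same points and
  exits when all pairs are allowed at their Euclidean length. If two edges
  $uv,u'v'$ of $N$ have directions within $60^\circ$, then
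  $|vv'|\le|uu'|+\max\{|uv|,|u'v'|\}$, and optimality gives
  $2|uu'|\ge\min\{|uv|,|u'v'|\}$. By the packing bound, $N$ has $O(b_j)$
  edges of level~$j$. An exit with $a(v)<\bar a(v)$ whose minimum is
  attained at $j$ has $a(v)\ge\partial_j(v)$, and any two exits of $N$
  satisfy $|uv|\ge a(u)+a(v)$. So $N$ has $O(b_j)$ such exits. Replacing
  the costs by $c_{20g}$ and $\bar a$ thus adds $O(g\log n)$ to the cost
  of~$N$, and the claim follows from weak duality.

  Decompose the laminar tree into heavy paths. For the top set $B$ of a
  path, let $\{v_B\}$ be its bottom. We solve the instances $B$ bottom-up,
  treating together all tops with the same number of light edges above
  them. A singleton just uses its exit. Otherwise $B\setminus\{v_B\}$ is
  a disjoint union of tops that are already solved. Take the union of
  their states and make the vertices covered by exits free. This is a
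  state of the subinstance with classes $B\setminus\{v_B\}$ and the exits
  of~$B$. Let $V$ be the sum of $\val$ over the solved tops. By the claim,
  the value of the state is at least $V-O(g\log n)$.

  On the other hand, the blossom cycles of $B$ contain a perfect matching
  of $B\setminus\{v_B\}$ that leaves no set on the heavy path and leaves
  every other set inside $B$ once. So the optimum is at most $V+O(g)$, and
  Lemma~\ref{lem:finish} applies.

  Next, separately in each class, add $v_B$ as a free vertex of very small
  potential. Compute the length $x$ of a shortest augmenting path in the
  sketch. While $x>4Kn\eta$, apply Lemma~\ref{lem:normalize} with
  $\delta=x/(4K)$ and repeat. The true length falls by a constant factor
  each time. Then switch along the path, which adds $O(n\eta)$ to the
  deficit.

  When the maximal sets are solved, we apply Lemma~\ref{lem:finish} once
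  more, to all of $P$ with its original exits. Here the given matching
  bounds the optimum. There are $O(\log n)$ applications in total, so the
  final deficit is at most~$g$.
\end{proof}

\subsection{Dividing the graph}\label{sec:division}

Fix an $\eta$-tight state of a subinstance with deficit at most $2Lg$. The
\emph{depth} of a non-singleton set $S$ is $\sum_{S'\supseteq S}y_{S'}$.
The \emph{$\lambda$-nodes} are the maximal sets of depth at least
$\lambda$, together with the remaining points. We contract each of them to
a vertex, subtracting from the costs the dual variables of the sets
strictly inside it. The contracted state has $z\le\lambda$.

\begin{lemma}\label{lem:division}
  Let $r_i\ge\sqrt n$ and $\eta\le\lambda\le\tau_i/(20K)$. In $\Os(n)$
  time we can compute a compact graph on the $\lambda$-nodes, and divide
  its edges into pieces of size $\Os(r_i)$, such that:
  \begin{itemize}
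  \item it contains the edges of $M$ between $\lambda$-nodes, the exits,
    and for each edge of slack at most $\lambda$ a parallel edge that is
    no more expensive;
  \item each of its edges of slack $x$ outside $M$ represents a true edge
    of slack at most $K(x+\eta)$;
  \item the $\lambda$-nodes that appear in several pieces have $\Os(b_i)$
    appearances in total.
  \end{itemize}
\end{lemma}
\begin{proof}
  Write $\tau=\tau_i$ and $\sigma_v=Y(v)-\tau/10$. Points in different
  $\lambda$-nodes satisfy
  \begin{equation}\label{eq:disjoint}
    Y(u)+Y(v)\le c_g(uv)+\tau/10,
  \end{equation}
  and hence $\sigma_u+\sigma_v\le|uv|$ if they lie in the same $i$-cell.
  Each $i$-cell gets a piece, containing the part of the sketch inside the
  cell. A \emph{wire} is an edge of level $j\ge i$ with slack at most
  $\tau/10$. We write it as $uv$ with $Y(u)\ge Y(v)$. Then
  $2\sigma_u\ge|uv|$. There are $O(Lb_i)$ edges of $M$ that join different
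  $i$-cells and are not wires, and we put each in the piece of one of its
  endpoints.

  \emph{Far wires of level $j$.} Here $Y(u)\ge|uv|/2+4\tau_j$. Fix $v$,
  and take two such points $u,u'$ in different $\lambda$-nodes. The pair
  $uu'$ has level at most~$j$. By~\eqref{eq:disjoint}, it does not lie in
  a quadtree square of side at most $\tau_j$, and
  $Y(u)+Y(u')\le|uu'|+11\tau_j$. So for each dyadic range of $Y(u)$, only
  $O(1)$ different $\lambda$-nodes occur. Now take a far biclique of the
  sketch with $\hat s\le\lambda$. All its pairs are wires, so the side
  opposite its smallest potential meets $O(\log\Phi)$ $\lambda$-nodes.
  Keeping the cheapest point of each $\lambda$-node on each side, we can
  list its edges explicitly. We put $uv$ in the piece of $v$ and keep only
  the cheapest of parallel edges. Each point $v$ receives $\Os(1)$ edges.

  \emph{Near wires of level $j$.} These lie within \emph{groups}, the
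  maximal quadtree squares of side at most $\tau_j$ that contain no pair
  of level above~$j$. They satisfy $Y(u)+Y(v)\ge1.9\tau_j$. If
  $Y(v)<0.8\tau_j$, then $Y(u)>1.1\tau_j$. By~\eqref{eq:disjoint}, only
  one $\lambda$-node has such points in the group, so $v$ receives one
  edge. Call points with $Y\ge0.8\tau_j$ \emph{fat}. In each $j$-cell of
  the group, the fat points belong to a single $\lambda$-node. Since the
  cost is constant, the edges between fat points form a compact graph
  whose size is almost linear in the number of cells, hence $\Os(r_i)$. We
  make it a piece of its own.

  It remains to count appearances. A $\lambda$-node $X$ is connected by
  its blossom cycles, whose edges between $i$-cells are wires or edges
  of~$M$. Near wires account for $\Os(1)$ appearances per $i$-cell. So it
  suffices to count the pairs $(X,\square)$ such that a far wire $uv$ has
  $u\in X$ and an endpoint in the $i$-cell~$\square$.

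  If $u\in\square$, then $2\sigma_u\ge\partial_i(u)$, and the packing
  bound gives $O(b_i)$ pairs. If $v\in\square$ and $\sigma_u$ is at least
  the side of $\square$, the argument for far wires gives $\Os(1)$ pairs
  per cell. In the remaining case, $\square$ is one of the $O(1)$ cells of
  side larger than $\sigma_u$ within distance $2\sigma_u$ of~$u$. Marginal
  points $u$ then give $O(b_i)$ pairs. For the other points in a cell of
  side $s$, we have $\sigma_u\in[x,2x]$ for a dyadic
  $x=\Omega(s/\sqrt{r_i})$. These points lie in $O(1+s/x)$ squares of side
  $x$ along the boundary, and each square accounts for $O(1)$ pairs. The
  sum over all $x$ and all cells is $\Os(b_i)$.
\end{proof}

\subsection{Raising the dual}

We need the following theorem, which is proved in Section~\ref{sec:gates}.
A \emph{gate} is an edge outside $M$ with slack $30\lambda$. Its two
endpoints, the \emph{ports}, each have one other edge, which is in $M$ and
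does not lead to a port.

\begin{theorem}\label{thm:gates}
  Consider a compact graph of size $m$ with integer costs and a state with
  deficit $0$, integer potentials at the free vertices, and $z\le\lambda$,
  where $\lambda$ is an integer. Suppose that removing $b$ gates leaves
  pieces of size at most~$r$. Given integers $T\ge2$ and $q\ge1$, we can
  compute
  \begin{itemize}
  \item a matching with $d\ge0$ fewer free vertices and excess
    $O(T\lambda d)$, and
  \item nonnegative weights on the gates and on the elements of $M$, with
    sum $O(\lambda b/T+\lambda T^2d)$, such that every augmenting path of
    $M$ whose length without its gates is at most $\lambda$ has weight at
    least $\lambda/2$,
  \end{itemize}
  in $\Os\big((T+d/q)m+dqTr\big)$ time.
\end{theorem}

Let $k$ be the number of free vertices. We call $k$ \emph{medium} if
$n^{3/7}\le k\le n^{4/7}$. In that case let $T$ be $n^{1/7}$ times a
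sufficiently large factor $\Os(1)$, and otherwise let $T=1$. Put
$\lambda=g/(L^2kT^2)$, rounded to a multiple of~$\eta$.

\begin{lemma}\label{lem:window}
  Given an $\eta$-tight state with deficit at most $2Lg$, we can compute
  one with $d\ge0$ fewer free vertices such that, for some
  $x=O(k\lambda/L^3+\lambda T^2d)$, the deficit rises by at most $x$ and
  the value rises by $\Omega(k\lambda)-x$. The running time is
  $\Os(Tn+n^{10/7}d/k)$ if $k$ is medium, and $\Os(n^{10/7})$ otherwise.
\end{lemma}
\begin{proof}
  Suppose first that $k$ is not medium, and let $\mu=k\lambda/(L^3n)$. In
  the sketch, round the loads of the elements of $M$ down, and all other
  weights and costs up, to multiples of~$\mu$. Tighten the expansion with
  $\pi=Y$ and search for time $\lambda$, exhausting the dual whenever an
  augmenting path appears. This happens only at multiples of $\mu/2$, and
  so at most $\min\{k,2\lambda/\mu+1\}=\Os(n^{3/7})$ times. The resulting
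  matching has excess at most $\lambda d$ in the rounded sketch and is
  optimal for $\pi+\lambda$. Apply Lemma~\ref{lem:rooted}, and lower every
  singleton variable by $\mu$ to make the dual feasible for the true
  costs. The value has risen by at least $\lambda(k-d)-O(n\mu)$, and the
  deficit by $O(n\mu+\lambda d)$. Finish with Lemma~\ref{lem:normalize}.

  Now let $k$ be medium. Choose $i$ with $r_i=\Theta(n^{12/7}/k^2)$, so
  that $b_i=\Os(kn^{1/7})$ and $\lambda\le\tau_i/T$, and apply
  Lemma~\ref{lem:division}. Replace each vertex that appears in several
  pieces by one copy per piece and a center, joined to each copy by a path
  of four edges of cost~$0$. Matchings and the dual carry over, with
  alternating signs along the paths. One of the two middle edges of each
  path is not in $M$, and we make it a gate by raising its cost to
  $30\lambda$. Each center forms a piece of its own. Round to multiples of
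  $\eta$ as above, and apply Theorem~\ref{thm:gates} with
  $q=\lceil k/n^{3/7}\rceil$. The running time is as claimed, and the
  weights sum to $O(k\lambda/L^3+\lambda T^2d)$.

  We turn the weights into discounts for the original state. Each element
  of $M$ is discounted by its own weight. In addition, we place its weight
  at one of its endpoints, and we place the weights from the new paths at
  a point of their $\lambda$-node. For $\zeta\in(\lambda/2,3\lambda/4]$,
  the element of $M$ that leaves a $\zeta$-node is discounted at a rate of
  $8/\lambda$ times the weight placed in that node, and we integrate
  over~$\zeta$. The discounts total at most three times the weights.

  We claim that afterwards every augmenting path $Q$ has length at least
  $\lambda/4$. Suppose that $Q$ was shorter before. Call $\zeta$
  \emph{good} if $M\oplus Q$ leaves every $\zeta$-node once.
  By~\eqref{eq:excess}, the other values have measure less than
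  $\lambda/8$. Take a good $\zeta_0\in(3\lambda/4,\lambda]$, and reroute
  $Q$ inside the $\zeta_0$-nodes along their blossom cycles. This gives an
  augmenting path $Q'$ of the contracted graph whose length is at most
  $\lambda$, so its weight is at least $\lambda/2$. Each contribution to
  this weight lies on an element of $Q$ or was placed in a $\zeta_0$-node
  that $Q$ meets. In the second case, for every good $\zeta\le3\lambda/4$,
  the path $Q$ contains the element of $M$ that leaves the surrounding
  $\zeta$-node. So $Q$ has become longer by at least $\lambda/2$.

  Apply Lemma~\ref{lem:normalize} with $\delta=\lambda/(16K)$. Extend the
  matching from Theorem~\ref{thm:gates} into the $\lambda$-nodes, using
  one shortest alternating path in the sketch of each node. Its excess in
  the new state is at most $O(T\lambda d+n^2\eta)$ plus the discounts. We
  switch to it and apply Lemma~\ref{lem:normalize} with $\delta=0$.
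\end{proof}

\subsection{Putting everything together}\label{sec:together}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
  Make the state $\eta$-tight, and apply Lemma~\ref{lem:window} until no
  vertex is free. We have $\sum d/k=O(\log n)$ and thus
  $\sum\lambda T^2d=O(g\log n/L^2)$. The value never exceeds $\OPT$, so
  $\sum k\lambda=O(Lg)$. It follows that the deficit rises by at most
  $g/L$, and that $\sum1/T^2=O(L^3)$. Hence there are $\Os(n^{2/7})$ steps
  with medium $k$ and $\Os(1)$ other steps. The total time is
  $\Os(n^{2/7}\cdot n^{8/7}+n^{10/7})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The matching of all exits, with the zero dual, is a solution at scale
  $2\Phi n$. Apply Lemma~\ref{lem:scale} $O(\log\Phi)$ times, until
  $g\le1/L$. As in the proof of that lemma, the penalties add $O(g\log n)$
  to the optimum, so our matching costs at most $\OPT+1$. Pairing up the
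  points that still use exits only lowers the cost.
\end{proof}

\begin{corollary}\label{cor:exact}
  Let the points be drawn independently from distributions on the unit
  square whose densities are at most $n^{O(1)}$. With probability at least
  $1-1/n$, we find a minimum-length perfect matching in $n^{10/7+o(1)}$
  expected time.
\end{corollary}
\begin{proof}
  Suppose that another matching is within $\delta$ of an optimal one, and
  let $p$ be a point with different partners $u$ and $v$ in the two. Then
  $|pu|-|pv|$ is within $\delta$ of a number that does not depend on the
  position of~$p$. In elliptic coordinates with foci $u,v$, this confines
  $p$ to a region of area $O(\sqrt{\delta/|uv|})$ in the square. With high
  probability all distances are at least $n^{-O(1)}$. By a union bound
  over $p,u,v$, it suffices to take $\eps=n^{-O(1)}$ in
  Theorem~\ref{thm:main}.
\end{proof}

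\section{Graphs with gates}\label{sec:gates}

It remains to prove Theorem~\ref{thm:gates}. Put $H=T\lambda$. We maintain
a matching $M$ with a \emph{base dual}, which together form a state with
deficit $0$ and $z\le\lambda$. Let $\pi$ be the initial potentials. In
this section, a discount also lowers the cost of the element, or its price
if it is a free vertex. The base potentials are always at most $\pi$, with
equality at the free vertices. We may \emph{freeze} a gate: if it is not
in the matching we delete it, and otherwise we delete the two adjacent
edges. Its endpoints then cease to be ports.

Let $f(v)$ be the minimum, over the alternating paths that start at a free
vertex $x$ and free $v$, of the change in cost minus $\pi(x)$. The
\emph{detour} of such a path is the amount by which it exceeds this
minimum. Put $\dist(v)=f(v)+\pi(v)$. If a search starts from the tightened
base dual and reaches time $t$ without augmenting, then $Y(v)\ge t-f(v)$,
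with equality exactly at the even vertices. The other vertices have never
risen.

There is one \emph{round} for each $t=0,\lambda,\dots,H-\lambda$, at whose
start $M$ is optimal for $\pi+t$. The ports with $\dist<t$ at that moment
are \emph{active} in the round. A \emph{service} consists of $T$ families,
each of vertex-disjoint paths of detour $0$, and it \emph{serves} the
ports where these paths end. The \emph{debt} is the least number of active
ports that a service leaves unserved. It is $0$ initially. A round first
looks ahead, and then delays the search so that the debt stays small.

\subsection{Looking ahead}

\begin{lemma}\label{lem:advance}
  We can freeze $x\ge0$ gates and find a matching with $d\ge0$ fewer free
  vertices that has excess at most $(t+10\lambda)d$ and is optimal for
  $\pi+t+10\lambda$. Inactive ports still have $\dist\ge t$, and the debt
  rises by at most $Td-x/2$. The running time is
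  $\Os((1+d/q)m+dqTr)$.
\end{lemma}
\begin{proof}
  We tighten the base dual on the expansion, search until time $t$, and
  then continue until time $t+10\lambda$ with two modifications.

  \emph{Keeping active ports even.} At time $t$ all active ports are even.
  When a tree is dissolved, we expand its nodes with $y_S=0$, recursively.
  We never label a node odd if it contains an active port. When no other
  step is possible, we \emph{discard} the unlabeled nodes that contain
  active ports, together with their mates. This means that we freeze the
  gates of these ports, lower the potentials of all vertices in these
  nodes by an infinitesimal amount, and apply Lemma~\ref{lem:tighten} to
  the subgraph they induce, with the potentials as prices. The forest is
  then complete and time can advance. The infinitesimal is set to zero at
  the end.

  \begin{claim}\label{cl:survive}
    Let $N$ be a tight matching with as many free vertices as the current
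    matching, just before an instant at which $j$ free vertices get
    covered. After that instant there is again such a matching, whose free
    vertices are all but $j$ of those of~$N$.
  \end{claim}
  \begin{proof}[Proof of Claim~\ref{cl:survive}]
    Call the labeled nodes just before the instant \emph{old}, and let
    $M'$ be the matching when we are about to discard. By counting, $N$
    matches every old odd node to an old even node and has its free
    vertices in old even nodes. The old even nodes have been rising, so
    $M'$ leaves each of them once. The old odd nodes have been falling, so
    $M'$ leaves them only by edges to old even nodes.

    Contract the old even nodes and follow $N\oplus M'$ from a free vertex
    of~$M'$. The path enters an old odd node by the only edge of $N$ that
    leaves this node, and continues by an edge of $M'$ to an old even
    node. So it can end only at a node with a free vertex of $N$, and we
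    extend it to that vertex. These paths are disjoint, and they enter
    nodes with active ports only along~$M'$. Hence they lie in the forest
    and are not discarded. Applying them to $M'$ gives the new matching.
  \end{proof}
  We apply the claim to the $T$ matchings given by a service. Each covered
  free vertex adds at most $T$ to the debt, and each discarded active port
  removes one unit of debt.

  \emph{Balancing.} We \emph{balance} the forest at time $t$ and after
  every $q$ augmentations. First we finish the current instant by
  exhausting the dual, rebuilding the forest, and discarding. Consider the
  digraph on the even nodes that has an arc from $X$ to $X'$ when an edge
  of slack zero joins $X$ to the mate of~$X'$. Balancing moves free
  vertices, so we begin by moving them back, along disjoint paths of this
  digraph, to vertices that were free at time $t$ and have risen ever
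  since. Such paths exist by Claim~\ref{cl:survive}, and a maximum flow
  finds them. We do the same at time $t+10\lambda$.

  Next, compute a maximum flow from the roots to the active ports, with
  capacity $T$ at each node and $1$ at each port, that minimizes the total
  flow on the arcs. By the integrality of flows it splits into $T$
  families, so it is a service. A node with an unserved port has no
  outgoing flow. Discard every even node in which more than half of the
  active ports are unserved, together with its mate. This affects no other
  node's flow, and it reduces the debt by at least half the number of
  frozen gates.

  Each remaining odd node now distributes $T$ units: to the tail of each
  arc through it the flow on that arc, and the rest to its mate. An even
  node with $s$ served ports receives at most $T-s$. Make the support of
  this distribution a forest, keeping all totals, by the pruning algorithm
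  of Cabello et al.~\cite{ccck}. Root each component at an even node. An
  odd node without children forms a component with its parent, which has
  no active ports, and we match the two. We join an odd node with one
  child to this child and to its parent. We join any other odd node to two
  of its children.

  By induction, the number of served ports in an even node and the nodes
  joined to it from below is at most its own $s$ plus what it receives
  from its children. Indeed, an odd node with one child gives its parent
  at least this quantity for the child. So the number is at most~$T$. Each
  resulting tree therefore has at most $2T$ served ports and at most $4T$
  active ports. Its odd nodes have degree two, so we can rematch it as an
  alternating tree with one free vertex. The search continues from this
  forest.

  \emph{Analysis.} An inactive port $v$ has $Y(v)\le\pi(v)+10\lambda$
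  throughout, so $\dist(v)\ge t$ at the end. A gate $uv$ costs at least
  $\pi(u)+\pi(v)+28\lambda$, so every gate in a tree has an active port.
  Between balancing steps, a tree gains active ports only from the at most
  $2q$ dissolved trees. It therefore meets $O(qT)$ pieces, and dissolving
  and discarding its nodes takes $\Os(qTr)$ time. Each balancing step
  takes $\Os(m)$ time~\cite{chen}. The final dual proves optimality. The
  bound on the excess holds because the value rises at a rate equal to the
  number of free vertices.
\end{proof}

\subsection{Delaying the search}

\begin{lemma}\label{lem:delay}
  Let $M$ be optimal for $\pi+t+10\lambda$, and let $A$ be a set of ports
  that includes those with $\dist<t$. Suppose that $T$ families of
  disjoint paths, of total detour $X$, reach all but $D$ ports of~$A$. In
  $\Os(m)$ time we can compute discounts of total $O(\lambda b/T)$ after
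  which the debt for the round $t+\lambda$ is at most $D+2X/\lambda$.
\end{lemma}
\begin{proof}
  Only ports with $\dist<t+\lambda$ matter. Give such a port $v$ the
  \emph{reward} $2\lambda$ if $v\in A$, and $t+\lambda-\dist(v)\le\lambda$
  otherwise. A path to such a port is \emph{short} if its detour is at
  most $2\lambda$.

  \emph{The network.} Consider the search in the compact graph at time
  $t_0=t+5\lambda$. Let $Y_0$ be the base potentials. Since $z\le\lambda$,
  the part of a path from a vertex $x$ at even position to its end $v$
  changes the cost by at least $Y_0(x)-Y_0(v)-2\lambda$. On a short path
  we therefore have $f(x)+Y_0(x)<t_0$, so $x$ is even.

  The network consists of the even nodes that contain a vertex with
  $f+Y_0<t_0$. Each has an \emph{entrance} of capacity $T$, namely the
  element of $M$ that leaves it. Flow starts at the entrances of the
  roots. An edge $xu\notin M$ out of a node gives an arc whose length is
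  its slack at time~$t_0$. If $u$ lies in a node of the network, the arc
  leads into that node and bypasses the entrance. Otherwise, if the mate
  of $u$ lies in a node of the network, the arc leads to its entrance.
  Every short path gives a walk in the network whose length is at most its
  detour.

  We can build the network in $\Os(m)$ time. We compute $f$ as in
  Lemma~\ref{lem:rooted}. The nodes are components of the graph of edges
  with $f(u)+f(v)+c(uv)\le2t_0$. The arc lengths are determined by $f$ and
  $c$ and are additive on each biclique, so a biclique can be replaced by
  a star after removing the pairs inside a node.

  Compute an integral flow that sends at most one unit to each port and
  maximizes the rewards minus the length~\cite{chen}. Our discounts are
  integral optimal dual variables of the entrances. Their sum, multiplied
  by $T$, is at most the total reward, which is at most $4\lambda b$.

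  \emph{The flow can be realized by alternating paths.} Split the flow
  into $T$ families of network paths that use each entrance at most once.
  By optimality each path has length at most $2\lambda$. For the proof
  only, treat the labeled nodes at time $t_0$ as single vertices, delete
  everything else, and continue the search for time $5\lambda$. By the
  optimality of $M$, this can only form blossoms.

  Call a network path \emph{regular} at time $t_0+s$ if none of its edges
  then joins two different even nodes. Its edges never gain slack, and an
  offending edge loses slack at rate~$2$. So the path is irregular for
  total time at most~$\lambda$. When it is regular, it uses the entrance
  of every even node that it meets. Two paths of one family are both
  regular for some $s\in[2\lambda,5\lambda)$. Hence they meet no common
  even node at time $t_0+2\lambda$.

  For each path choose a regular $s\le2\lambda$. Inside each even node of
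  time $t_0+s$, replace the path by the forest path from the entrance to
  the last network node visited. This forest path has slack zero at time
  $t_0$ and stays inside the blossom. The result is an alternating path
  whose detour is at most the old length, and the paths of a family are
  vertex-disjoint. Thus we have an optimal flow made of alternating paths
  whose detours equal their lengths.

  \emph{The debt.} By complementary slackness, these paths have detour $0$
  after the discounts, and the distance of every unserved port grows by at
  least its reward. So an unserved port outside $A$ is inactive in the
  next round. It remains to count the unserved ports in~$A$.

  All but $X/\lambda$ of the given paths are short, and the short ones
  form a flow of length at most~$X$. Suppose that it serves $j$ more ports
  of $A$ than our flow. In a cycle decomposition of the difference, at
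  least $j$ cycles add a port of $A$ without removing one. Each of them
  gains at least $\lambda$ in reward, and together they add at most $X$ to
  the length. Hence $j\le X/\lambda$.
\end{proof}

\subsection{The rounds}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
  In round $t$ we apply Lemma~\ref{lem:advance}, which covers $d_t$ free
  vertices. We freeze the gates that have entered the matching. Each
  contributes at least $30\lambda$ to the excess, so there are $O(Td_t)$
  of them, and each destroys at most $T$ paths of the service. We cancel
  the discounts on the costs and prices of elements that have left the
  matching. We switch the base dual to the new matching, and lower the
  costs and prices of its elements to their loads, by $O(Hd_t)$ in total.
  None of these changes affects optimality or decreases a distance. Then
  we apply Lemma~\ref{lem:delay} to the active ports and the surviving
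  paths.

  Let $d=\sum d_t$. With respect to the input state, the excess rises in
  each round by at most $O(Hd_t)$ minus the cancelled discounts, and it is
  never negative. So the final excess and the sum of the cancelled
  discounts are both $O(Hd)$. An element lies on at most $T$ paths of a
  service, so the detours $X$ sum to $O(THd)$ over all rounds. The debt
  therefore rises by $O(T^2d)$ in total. Since it is never negative,
  $O(T^2d)$ gates are frozen. The discounts sum to $O(\lambda b+Hd)$, and
  the running time is as claimed.

  It remains to define the weights. Use Lemma~\ref{lem:rooted} to compute
  a dual for the final matching and the prices $\pi+H$. Restore the input
  costs and prices. Also restore the deleted edges of the input matching
  $M_0$, choosing the variable of each former port so that its edge has
  slack zero. This costs $O(H)$ in value per frozen gate. We regard each
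  free vertex $x$ of $M_0$ as an element of cost $\pi(x)+H$. The final
  matching has nonnegative excess, so the cost of $M_0$ exceeds the value
  by $O(\lambda b+HT^2d)$.

  Delete the sets that $M_0$ leaves more than once. The total slack of its
  elements is then still $O(\lambda b+HT^2d)$. By~\eqref{eq:excess}, for
  every augmenting path of $M_0$ that avoids the frozen gates, its input
  length plus the slack of its elements of $M_0$ is at least~$H$. Give
  each element of $M_0$ its slack divided by $T$ as weight. Give each
  frozen gate the weight $\lambda$, and every other gate the weight
  $30\lambda/T$. A path as in the theorem has weight at least
  $(H-\lambda)/T\ge\lambda/2$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that Euclidean matching in the plane can be solved to high
accuracy in $n^{10/7+o(1)}$ time. We see no reason for this exponent to be
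optimal. For example, replacing $T^2d$ by $Td$ in Theorem~\ref{thm:gates}
would reduce the number of steps in Lemma~\ref{lem:finish} by a factor~$T$.
Can the problem be solved in almost-linear time?

The dependence on $\log(1/\eps)$ comes from scaling. We do not know
whether the exact optimum can be computed in $O(n^{3/2-\delta})$ time, for
some $\delta>0$, for arbitrary real coordinates.

\end{document}
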